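\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Identification of diffusions from finitely many marginals]
{Liouville Transformations and Identification of Diffusions from Finitely Many Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that call prices at any two maturities determine a time-independent local volatility, within the class of bounded, nondegenerate, H\"older continuous functions of the log-price. The volatility need not be known on any interval, and no smallness is assumed. We also prove that the laws at any three times determine the drift, the volatility and the starting point of a one-dimensional diffusion with smooth, bounded, nondegenerate coefficients. The proofs use the Liouville transformation, whose components enter the tail of a marginal with different powers of time, and an $h$-transform in space and time, which leads to a unique continuation principle at infinity.
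\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following property.

\begin{definition}
A class of time-homogeneous diffusions is \emph{identified by $n$ marginals} if any two of its members that have the same law at $n$ distinct positive times have the same coefficients.
\end{definition}

Call prices at all strikes and one maturity are equivalent to one marginal. For local volatility models, identification is therefore the uniqueness question in the inverse problem of option pricing. Dupire's formula \cite{Du} recovers the volatility from a continuum of maturities, but a market quotes only finitely many. Bouchouev and Isakov \cite{BI1,BI2} proved uniqueness from one maturity under the hypothesis that the volatility is \emph{already known on an open interval}. For stability estimates see \cite{BBCS}, and for a linearized problem with two maturities see \cite{Is2}. The existence of a generalized diffusion with one given marginal is proved in \cite{EHJT,No}. To our knowledge, no finite number of maturities has been shown to give global uniqueness without prior knowledge of the volatility.

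We show that \emph{any two maturities suffice} (Theorem \ref{thm1}). When the drift and the starting point are unknown as well, \emph{any three marginals suffice} (Theorem \ref{thm2}). The second question also arises when dynamics are inferred from snapshots of a population. In that setting \cite{GJ} identifies a gradient drift and a constant diffusivity, in any dimension, from the marginals over a time interval. The uniqueness theorems for parabolic equations with final data in \cite{Is1,LL} rely on monotone or specially designed inputs, which are not at our disposal. For a failure of uniqueness with final data see \cite{CK}. Our results concern one dimension and a deterministic starting point. We prove no stability estimate, and we do not address whether fewer dates would do.

The method starts from the work of Albanese and Kuznetsov \cite{AK}. They classify solvable diffusions by splitting a generator into a change of variables, a gauge factor given by Doob's $h$-transform, and a Bose invariant. We apply this splitting to diffusions that are not solvable. Informally, the three components contribute to the logarithm of the tail at time $t$ with the factors $t^{-1}$, $1$ and $t$. Thus $p$ dates control $p$ unknown coefficients far from the starting point. One further date forces two candidate models to agree there exactly.

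Section \ref{s2} recalls the forward equations and the Liouville transformation, and computes the Laplace transforms of the data.

Section \ref{s3} states the two theorems, finds the tails of the data for complex times, and derives an equation for the quotient of two solutions. The role of the Liouville coordinate in such asymptotics is classical \cite{Va,BBF}. Differentiating in time and reading the unknown source from a snapshot is a device of Bukhgeim and Klibanov \cite{BK}.

Section \ref{s4} is the core of the paper. It shows that the quotient equals one near infinity. The last step uses the Phragm\'en--Lindel\"of principle, as in proofs of the Borg--Marchenko theorem \cite{Be}.

Section \ref{s5} continues the equality to the whole line and gives examples. The appendix collects elementary facts from analysis.

\section{Background on forward equations and Liouville transformations}\label{s2}

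Throughout, $\sigma:\R\to(0,\infty)$ is bounded, bounded away from zero, and uniformly H\"older continuous with some exponent $\alpha$. We may assume $0<\alpha\le\frac12$. Put
\[
m=2/\sigma^2,\qquad q=\sqrt m .
\]

\begin{definition}
We consider three types of model, each with an \emph{observed function} $U$ and a coefficient $\beta$.
\begin{itemize}
\item[(A)] $dS_t=\mu S_t\,dt+\sigma(\log S_t)S_t\,dW_t$ with $S_0=1$ and $\mu\in\R$. Here
\[U(t,x)=e^{-\mu t}E(S_t-e^x)^+,\qquad \beta=1+\mu m.\]
\item[(B)] $dX_t=\sigma(X_t)\,dW_t$ with $X_0=0$. Here
\[U(t,x)=E(X_t-x)^+,\qquad \beta=0,\qquad \mu=0.\]
\item[(C)] $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ with $X_0=\xi\in\R$, where $b,\sigma$ are smooth and bounded together with all their derivatives. Here
\[U(t,x)=P(X_t>x),\qquad \beta=mb+m'/m.\]
\end{itemize}
We set $\xi=0$ in types (A) and (B), and $\alpha=\frac12$ in type (C).
\end{definition}

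In type (A), $U$ is the call price with maturity $t$ and strike $e^x$, up to a known discount factor. Dupire's equation \cite{Du,BI1} and the integrated Fokker--Planck equation both take the form
\begin{equation}\label{fw}
U_{xx}=mU_t+\beta U_x .
\end{equation}
Since transition densities are positive,
\begin{equation}\label{pos}
U_t+\mu U_x>0\ \text{ in types (A), (B)},\qquad U_x<0\ \text{ in type (C)}.
\end{equation}

The eigenfunction equation that belongs to \eqref{fw} is
\begin{equation}\label{ode}
\varphi''=\beta\varphi'+k^2m\varphi .
\end{equation}
Its Liouville transformation consists of the coordinate and the gauge factor
\[
z(x)=\int_\xi^x q,\qquad h=q^{-1/2}\exp\Big(\frac12\int_\xi^x\beta\Big).
\]
For smooth coefficients, $\psi=\varphi/h$ solves $\psi_{zz}+J\psi=k^2\psi$, where $J$ is the Bose invariant. The next lemma gives a form of this reduction that remains valid for H\"older coefficients. Let
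\[
\Sigma=\{k\in\mathbb C:\ |k|\ge k_0,\ |\arg k|\le\pi/3\},
\]
where $k_0$ is large.

\begin{lemma}\label{lemN}
For $k\in\Sigma$, equation \eqref{ode} has solutions $\exp(-\int_\xi^xN)$ and $\exp(\int_\xi^x\tilde N)$. The functions $N,\tilde N$ are holomorphic in $k$ and real for real $k$. Uniformly in $x\in\R$,
\[
N=kq+O(|k|^{1-\alpha}),\qquad \tilde N=kq+O(|k|^{1-\alpha}).
\]
In type (C) both have uniform asymptotic expansions in the powers $k^{-n}$, $n\ge-1$, whose coefficients are bounded with all their derivatives.
\end{lemma}

\begin{proof}
We must solve the Riccati equation
\begin{equation}\label{ric}
N'=N^2+\beta N-k^2m .
\end{equation}
For bounded $N=kq+\eta$ it is equivalent to
\[
\eta(x)=\int_x^\infty e^{-2k\int_x^yq}
\Big[2k^2q(y)\big(q(y)-q(x)\big)-\eta(y)^2-\beta(y)\big(kq(y)+\eta(y)\big)\Big]dy .
\]
We have $\Re k\ge|k|/2$. Hence, for large $k_0$, the right side is a contraction of a ball $\|\eta\|_\infty\le C|k|^{1-\alpha}$. The iterates starting from zero are holomorphic in $k$.

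In type (C), solve \eqref{ric} by a formal series and truncate it so that the residual is $O(|k|^{-L})$. The difference $e$ between $N$ and the truncation is bounded in $x$. It satisfies $e'=\Pi e+O(|k|^{-L})$ with $\Re\Pi\ge c|k|$, so $e=O(|k|^{-L-1})$. The function $\tilde N$ is obtained by reflection.
\end{proof}

In type (C) the expansion begins with $N=kz'-h'/h-qJ/(2k)+\cdots$. The three components of the Liouville transformation thus carry three different powers of $k$.

\begin{lemma}\label{lemL}
Let $\varrho=3$ in types (A), (B) and $\varrho=2$ in type (C). For $x>\xi$ and large real $k$,
\begin{equation}\label{lap}
\int_0^\infty e^{-k^2t}U(t,x)\,dt=k^{-\varrho}e^{-\Phi(k,x)},\qquad
\Phi(k,x)=\chi(k)+\int_\xi^xN(k,y)\,dy .
\end{equation}
Here $\chi$ is bounded and holomorphic on $\Sigma$, and real for real $k$. In type (C) it has an asymptotic expansion in powers of $1/k$. For all $x\in\R$, the functions $U,U_x,U_{xx}$ extend holomorphically to $|\arg t|<\pi/6$. For $x>\xi$,
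\begin{equation}\label{inv}
U(t,x)=\frac1{\pi i}\int_{\partial\Sigma}e^{k^2t-\Phi(k,x)}k^{1-\varrho}\,dk,
\end{equation}
with the contour oriented upwards.
\end{lemma}

\begin{proof}
The transform $\hat U$ grows at most linearly in $x$ and solves
\[
\hat U''-\beta\hat U'-k^2m\hat U=-mU(0,\cdot).
\]
For $x>\xi$ it therefore equals $B\exp(-\int_\xi^xN)$. For $x<\xi$ it is a multiple of $\exp(\int_\xi^x\tilde N)$ plus, in the three types respectively,
\[
k^{-2}-e^x(k^2+\mu)^{-1},\qquad -xk^{-2},\qquad k^{-2}.
\]
Matching values and derivatives at $\xi$ gives
\[
B=\frac{k^2+\mu\tilde N}{k^2(k^2+\mu)(N+\tilde N)},\qquad
B=\frac1{k^2(N+\tilde N)},\qquad
B=\frac{\tilde N}{k^2(N+\tilde N)},
\]
with $N,\tilde N$ evaluated at $\xi$. In each case $k^\varrho B$ tends to a positive constant, and we put $\chi=-\log(k^\varrho B)$.

These formulas extend $\hat U$ to $\Sigma$. The extension and its first two $x$-derivatives grow at most polynomially in $k$, locally uniformly in $x$. Laplace inversion gives the remaining claims.
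\end{proof}

\section{Identification of diffusions}\label{s3}

\subsection{Main theorems}

\begin{theorem}\label{thm1}
{\bf First identification theorem.}
Consider two models of type (A) with the same $\mu$, or two models of type (B). Let $0<T_0<T_1$ and $-\infty\le x_*<\infty$. Suppose that
\[
U_1(T_j,x)=U_2(T_j,x)\qquad\text{for } j=0,1\text{ and all }x>x_* .
\]
Then $\sigma_1=\sigma_2$ on $(x_*,\infty)$, and $U_1(t,x)=U_2(t,x)$ for all $t>0$ and $x>x_*$. In particular, the call prices at two maturities determine the local volatility.
\end{theorem}

\begin{theorem}\label{thm2}
{\bf Second identification theorem.}
If two diffusions of type (C) have the same law at three distinct positive times, then $\xi_1=\xi_2$, $b_1=b_2$ and $\sigma_1=\sigma_2$. If it is known that $\sigma_1=\sigma_2$, then two times suffice.
\end{theorem}

Both results will be deduced from a statement about tails. We distinguish three cases:
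\begin{itemize}
\item[(H)] two models as in Theorem \ref{thm1}, and $p=1$;
\item[(S1)] two models of type (C) with $\sigma_1=\sigma_2$, and $p=1$;
\item[(S2)] two arbitrary models of type (C), and $p=2$.
\end{itemize}

\begin{theorem}\label{tail}
In each of these cases, let $0<T_0<\dots<T_p$. Suppose that $U_1(T_j,x)=U_2(T_j,x)$ for $0\le j\le p$ and all large $x$. Then there is $x_1$ such that $U_1(t,x)=U_2(t,x)$ for all $t>0$ and $x\ge x_1$.
\end{theorem}

The hypotheses of Theorem \ref{tail} are in force until the end of Section \ref{s4}. We write
\[
I=[T_0,T_p],\qquad \Omega=\{t:\ T_0/2<|t|<2T_p,\ |\arg t|<\pi/12\}.
\]
Estimates are meant for large $x$ and are uniform in $t$ and $k$. The positive constants $c,C$ may change from line to line. A function is \emph{rapidly decreasing} if it is $O(x^{-n})$ for every $n$.

\subsection{Tails at complex times}

Let $z=z(x)$ be the Liouville coordinate of one of the models, so that $z\asymp x$. For holomorphic $g$ put
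\[
\Sigma_x=\Big\{k\in\Sigma:\ |k|\ge \frac z{8T_p}\Big\},\qquad
\|g\|_x=\sup_{k\in\Sigma_x}\frac{x^2}{|k|^2}\,|g(k)| .
\]

\begin{lemma}\label{saddle}
Let $\Psi(\cdot,x)$ be holomorphic, with $\Psi=kz+O(x^{1-\alpha}|k|)$ on $\Sigma_x$. For $t\in\Omega$ define
\[
Z[g]=\frac1{\pi i}\int_{\partial\Sigma_x}g(k)\,e^{k^2t-\Psi}k^{1-\varrho}\,dk .
\]
Then $\log|Z[1]|=-\Re(z^2/4t)+O(x^{2-\alpha})$. The mean $\langle g\rangle=Z[g]/Z[1]$ satisfies
\begin{equation}\label{mean}
\langle g\rangle=g(z/2t)+O(x^{-\alpha}\|g\|_x).
\end{equation}
For each small $\eta>0$ there is $c>0$ such that
\begin{equation}\label{local}
|\langle g\rangle|\lesssim\sup_{|k-z/2t|\le\eta x}|g(k)|+e^{-cx^2}\|g\|_x .
\end{equation}
\end{lemma}

\begin{proof}
With $k=z\kappa$ the exponent is $z^2\psi(\kappa)$, where $\psi=t\kappa^2-\kappa+O(x^{-\alpha}|\kappa|)$. By Cauchy's estimates, $\psi''=2t+O(x^{-\alpha})$ on a disc of fixed radius about $1/2t$, and $\psi$ has a critical point $\kappa_*=1/2t+O(x^{-\alpha})$.

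Deform the contour into the vertical segment through $\kappa_*$ that joins the rays $\arg\kappa=\pm\pi/3$, continued along these rays. On this path
\[
\Re\big(\psi(\kappa)-\psi(\kappa_*)\big)\le-c|\kappa-\kappa_*|^2 .
\]
Inside the disc this follows from Taylor's formula. Outside it the perturbation is negligible, and it is enough to examine $\Re(t\kappa^2-\kappa)$. This equals $-\Re(1/4t)-y^2\Re t$ at $\kappa=1/2t+iy$. It decreases quadratically along the rays, where $|\arg(t\kappa^2)|\ge7\pi/12$.

The substitution $\kappa=\kappa_*+iy/z$ on the segment now gives
\[
Z[1]=(1+o(1))(\pi t)^{-1/2}(z/2t)^{1-\varrho}e^{z^2\psi(\kappa_*)},
\]
which proves the first claim. It also shows that $\langle g\rangle$ is the integral of $g$ against a complex measure of total mass one, whose modulus is at most $Ce^{-c|k-z\kappa_*|^2}|dk|$. This yields \eqref{local}. It yields \eqref{mean} because
\[
|g(k)-g(z/2t)|\lesssim(u+u^2)\|g\|_x,\qquad u=|k-z/2t|/x. \qedhere
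\]
\end{proof}

By Lemma \ref{lemN}, this applies to $\Psi=\Phi_i$ with $z=z_i$, and then $Z[1]=U_i$. The equality at time $T_0$ gives $z_1-z_2=O(x^{1-\alpha})$. From now on $z=z_1$. With this choice the lemma applies uniformly to all convex combinations of $\Phi_1$ and $\Phi_2$.

In particular, $\ell_i=\log U_i$ is holomorphic on $\Omega$. Taking $g=k^2$ and $g=-N_i$ in \eqref{mean}, we obtain
\begin{equation}\label{logder}
\partial_t\ell_i=\frac{z^2}{4t^2}\big(1+O(x^{-\alpha})\big),\qquad
\partial_x\ell_i=-\frac{zq_i}{2t}\big(1+O(x^{-\alpha})\big).
\end{equation}

\subsection{The quotient of two solutions}

Write $\delta m=m_1-m_2$ and $\delta\beta=\beta_1-\beta_2$, and put
\[
D=\ell_1-\ell_2,\qquad r=D_t,\qquad \Theta=\Phi_1-\Phi_2,\qquad
F(x)=x^2|\delta m(x)|+x|\delta\beta(x)| .
\]
We have $D(T_j,x)=0$ and $\|\Theta\|_x=O(x^{2-\alpha})$. Differentiating $\log Z[1]$ along $\Psi=\Phi_2+\lambda\Theta$ gives, on $\Omega$,
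\begin{equation}\label{DT}
D(t,x)=-\int_0^1\langle\Theta\rangle_\lambda\,d\lambda
=-\Theta(z/2t,x)+O(x^{-\alpha}\|\Theta\|_x).
\end{equation}
There is no ambiguity of branch, since $Z[1]$ is real and nonzero for real $t$.

By \eqref{fw}, each $\ell=\ell_i$ satisfies $\ell_{xx}+\ell_x^2=m\ell_t+\beta\ell_x$. Subtracting these equations, we find
\begin{equation}\label{eqD}
D_{xx}-PD_x=m_1D_t+G,
\end{equation}
where
\[
P=\beta_1-\partial_x(\ell_1+\ell_2),\qquad G=\delta m\,\partial_t\ell_2+\delta\beta\,\partial_x\ell_2 .
\]
The drift $P$ is that of the $h$-transform of \eqref{fw} by the space-time function $\sqrt{U_1U_2}$. By \eqref{logder}, $\Re P\ge cx$ and $|P|\le Cx$ on $\Omega$.

\begin{lemma}
We have $G(T_j,x)=-m_1r(T_j,x)$ for $0\le j\le p$, and
\begin{equation}\label{source}
\sup_{t\in\Omega}|G(t,x)|\lesssim F(x)\lesssim\max_{j<p}|r(T_j,x)|\lesssim\|\Theta\|_x .
\end{equation}
\end{lemma}

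\begin{proof}
The identity is \eqref{eqD} at $t=T_j$. By \eqref{logder},
\[
G=\tfrac14z^2\delta m\;t^{-2}(1+o(1))-\tfrac12zq_2\,\delta\beta\;t^{-1}(1+o(1)),
\]
which gives the first inequality. The second holds in case (H) because $\delta\beta=\mu\,\delta m$, and in case (S1) because $\delta m=0$. In case (S2) it holds because the matrix with rows $(T_j^{-2},T_j^{-1})$, $j=0,1$, is invertible. The third follows from \eqref{DT} and Cauchy's estimate.
\end{proof}

Because the drift is large, \eqref{eqD} is close to a transport equation. Let $|\cdot|_n$ be the norm of $C^n(I)$ in the variable $t$. Set
\[
K(t,x,y)=\exp\Big(-\int_x^yP(t,u)\,du\Big),\qquad v(t,x)=\int_x^\infty K(t,x,y)m_1(y)\,dy .
\]

\begin{lemma}\label{transport}
On $\Omega$ we have
\[
v=\frac{2tm_1}{z(q_1+q_2)}\big(1+O(x^{-\alpha})\big).
\]
Moreover,
\begin{gather}
|D_x(\cdot,x)|_2\lesssim\int_x^\infty e^{-cx(y-x)}|D(\cdot,y)|_3\,dy,\label{Dx}\\
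D_x+vr=-\int_x^\infty KG\,dy+R,\qquad
|R(\cdot,x)|_1\lesssim x^{-2}\sup_{y\ge x}|D_x(\cdot,y)|_2 .\label{tr}
\end{gather}
\end{lemma}

\begin{proof}
We have $|K|\le e^{-cx(y-x)}$ on $\Omega$, and hence $|K|_n\lesssim e^{-cx(y-x)}$. The formula for $v$ follows by freezing the coefficients at $x$, using \eqref{logder} and H\"older continuity.

Since $D_x=O(x)$, we may integrate \eqref{eqD} from infinity:
\[
D_x(t,x)=-\int_x^\infty K(t,x,y)\,(m_1r+G)(t,y)\,dy .
\]
Together with \eqref{source} this gives \eqref{Dx}. It gives \eqref{tr} with
\[
R=-\int_x^\infty Km_1\big(r(t,y)-r(t,x)\big)\,dy,
\]
and the bound on $R$ follows from $r(t,y)-r(t,x)=\int_x^yD_{xt}$.
\end{proof}

We also need a counterpart of \eqref{eqD} for the Laplace transforms. Put
\[
d=N_1-N_2,\qquad \Pi=N_1+N_2+\beta_1,\qquad Q=k^2\delta m-N_2\,\delta\beta,
\]
and $H(k,x)=\int_{-\infty}^x\exp(-\int_u^x\Pi)\,du$.

\begin{lemma}\label{lemT}
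We have
\begin{equation}\label{Theta}
\Theta(k,x)=\Theta_0(k)+\int_0^xHQ\,dy+(Hd)(k,x),\qquad
H=\frac{1+O(|k|^{-\alpha})}{k(q_1+q_2)} .
\end{equation}
In case (H), $\Theta_0$ and $Hd$ are bounded. In the other cases $\Theta_0$ and $H$ have asymptotic expansions in the powers $k^{-n}$, with $n\ge-1$ and $n\ge1$ respectively. The expansion of $H$ is uniform in $x$ and has bounded coefficients. Finally, for $k\in\Sigma_x$ and $u\ge x$,
\begin{equation}\label{dbound}
|d(k,u)|\lesssim\frac{|k|^2}{x^2}\int_u^\infty e^{-c|k|(y-u)}F(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ric}, $d'=\Pi d-Q$. Also $H'=1-\Pi H$, so $(Hd)'=d-HQ$. This proves the identity, with $\Theta_0=(\Theta-Hd)(k,0)$.

The estimate for $H$ follows by freezing the coefficients. Its expansion follows from $H'=1-\Pi H$ as in Lemma \ref{lemN}. The claims on $\Theta_0$ and $Hd$ then follow from Lemmas \ref{lemN} and \ref{lemL}.

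Since $d$ is bounded in $x$, we have $d(k,u)=\int_u^\infty\exp(-\int_u^y\Pi)\,Q\,dy$. For $y\ge x$ and $k\in\Sigma_x$ we have $|Q(k,y)|\lesssim|k|^2x^{-2}F(y)$. This gives \eqref{dbound}.
\end{proof}

\section{Unique continuation at infinity}\label{s4}

We first show that $D$ is rapidly decreasing. The arguments for smooth and for H\"older coefficients are different.

\subsection{Smooth coefficients}

\begin{lemma}\label{rapidS}
In cases (S1) and (S2), $|D(\cdot,x)|_0$ is rapidly decreasing.
\end{lemma}

\begin{proof}
By \eqref{DT}, it is enough to show that $\|\Theta\|_x=O(x^\nu)$ implies $\|\Theta\|_x=O(x^{\nu-1/2})$. Assume the former. Then $F=O(x^\nu)$ by \eqref{source}, and $\|Hd\|_x=O(x^{\nu-2})$ by \eqref{dbound}.

Choose an integer $L\ge\max(1,1-\nu)$ and expand
\[
HQ=\sum_{n=-1}^Lg_n(y)k^{-n}+O(|k|^{-L-1}).
\]
Here $|g_{-1}|\lesssim|\delta m|$, and $|g_n|\lesssim|\delta m|+|\delta\beta|=O(y^{\nu-1})$ for all $n$. Thus $\int_0^xg_n$ is a constant plus $O(x^\nu\log x)$.

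Let $\cN=\{-1,0\}$ in case (S2). Let $\cN=\{0\}$ in case (S1), where $g_{-1}=0$. In both cases $\cN$ has $p$ elements, and \eqref{Theta} becomes
\begin{equation}\label{expand}
\Theta(k,x)=\sum_{n\in\cN}a_n(x)\Big(\frac zk\Big)^n
+\sum_{\substack{-1\le n\le L\\ n\notin\cN}}C_nk^{-n}+\rho(k,x),
\end{equation}
with constants $C_n$ and $\|\rho\|_x=O(x^{\nu-1/2})$. Since $D(T_j,x)=0$, formula \eqref{DT} gives
\begin{equation}\label{nodes}
\Theta(z/2T_j,x)=O(x^{\nu-1/2}),\qquad 0\le j\le p .
\end{equation}

Suppose that some $C_n$ is nonzero, and let $l$ be the least such index. Then
\[
\sum_{n\in\cN}a_n(x)(2T_j)^n+C_lz^{-l}(2T_j)^l=O(x^{\nu-1/2}+x^{-l-1}),\qquad 0\le j\le p .
\]
By Descartes' rule of signs, the square matrix $((2T_j)^n)$ with $n\in\cN\cup\{l\}$ is invertible. Hence $x^{-l}\lesssim x^{\nu-1/2}+x^{-l-1}$, so $x^{-l}=O(x^{\nu-1/2})$.

The second sum in \eqref{expand} can therefore always be absorbed in $\rho$. Now \eqref{nodes} gives $a_n=O(x^{\nu-1/2})$ for $n\in\cN$, as required.
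\end{proof}

\subsection{H\"older coefficients}

\begin{lemma}\label{rapidH}
In case (H), $|D(\cdot,x)|_0$ is rapidly decreasing.
\end{lemma}

\begin{proof}
\emph{Step 1: sublinear growth.}
Let $Y(x)=1+\int_0^x|\delta m|$. In this case $HQ=k(q_1-q_2)(1+O(|k|^{-\alpha}))$, so Lemma \ref{lemT} gives
\[
\Theta=k(z_1-z_2)+O(|k|^{1-\alpha}Y),\qquad \|\Theta\|_x\lesssim xY .
\]
By \eqref{DT}, on $\Omega$,
\[
D=-\frac{z(z_1-z_2)}{2t}+O(x^{1-\alpha}Y).
\]
Setting $t=T_0$ shows that the first term is also $O(x^{1-\alpha}Y)$. Cauchy's estimate and \eqref{source} then give $x^2Y'\le F\lesssim x^{1-\alpha}Y$. Hence $Y$ is bounded, and
\begin{equation}\label{sublin}
D=O(x^{1-\alpha})\ \text{ on }\Omega,\qquad \delta m=O(x^{-1-\alpha}).
\end{equation}

\emph{Step 2: improving the exponent.}
Assume that $|D|_3=O(x^\nu)$ for some $\nu<1$. By \eqref{sublin}, this holds for $\nu=1-\alpha$. By \eqref{Dx} we have $|D_x|_2=O(x^{\nu-1})$.

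Since $G=\delta m\,(\partial_t\ell_2+\mu\,\partial_x\ell_2)$ and $G(T_0,y)=-m_1r(T_0,y)$, we have on $\Omega$
\begin{equation}\label{GH}
G(t,y)=-m_1(y)\,r(T_0,y)\Big(\frac{T_0^2}{t^2}+O(y^{-\alpha})\Big).
\end{equation}
By \eqref{sublin} and Lemma \ref{transport}, $v=(tq_1/z)(1+O(x^{-\alpha}))$. Insert both formulas in \eqref{tr}, and use $r(T_0,y)-r(T_0,x)=O(x^{\nu-1}(y-x))$. In the Liouville coordinate the result is
\[
zD_z+tD_t=\frac{T_0^2}{t}\,r(T_0,x)+O(z^{\nu-\alpha})\qquad\text{in }C^1(I).
\]
Multiplying by $t$ and differentiating in $t$ removes the first term on the right. For the function
\[
V=\frac tz\,\partial_t(tD)
\]
we obtain
\begin{equation}\label{ray}
(z\partial_z+t\partial_t)V=O(z^{\nu-1-\alpha}).
\end{equation}
Also $V(T_j,z)=T_j^2r(T_j,x)/z$ for $j=0,1$. Hence \eqref{GH} at $t=T_1$ gives
\begin{equation}\label{glue}
V(T_1,z)-V(T_0,z)=O(z^{\nu-1-\alpha}).
\end{equation}

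Starting from $(t,z)$ with $t\in I$, follow the ray $z/t=\mathrm{const}$ until the time is $T_1$. Reset the time to $T_0$, keeping $z$ fixed, and repeat. Each full round multiplies $z$ by $T_1/T_0$. By \eqref{ray} and \eqref{glue}, the changes in $V$ are bounded by a geometric series with sum $O(z^{\nu-1-\alpha})$. Since $\nu<1$, $V$ tends to zero along this path. Therefore $V(t,z)=O(z^{\nu-1-\alpha})$.

Integrating from $T_0$ gives $|D|_0=O(x^{\nu-\alpha})$. Lemma \ref{markov}, applied to $D/x$, gives $|D|_3=O(x^{\nu-\alpha/2})$. Iteration completes the proof.
\end{proof}

\subsection{From rapid decay to equality}

We now treat the three cases together. Since $D=O(x^2)$ on $\Omega$, Lemmas \ref{rapidS}, \ref{rapidH} and \ref{two} show that $D$ and $r$ are rapidly decreasing, uniformly on compact subsets of $\Omega$. By \eqref{source}, so is $F$.

\begin{lemma}\label{root}
We have $F(x)=O(e^{-c\sqrt x})$.
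\end{lemma}

\begin{proof}
Let $M(x)=\sup_{y\ge x}|r(\cdot,y)|_0$, so that $F\lesssim M$. Let $\omega(s)=s\log^4(1/s)$, which is increasing near $0$. Lemma \ref{markov} gives $\sup_{y\ge x}|D(\cdot,y)|_3\lesssim\omega(M(x))$. Differentiating \eqref{tr} in $t$ and using \eqref{source} and \eqref{Dx}, we get
\[
|r_x+vr_t|\lesssim x^{-1}M(x)+x^{-3}\omega(M(x)),\qquad t\in I .
\]

On $I$ we have $v\asymp1/x$. The characteristic $dt/dx=v$ through $(t,x)$ therefore reaches $t=T_p$ at some $x'\ge x$. If $t\le T_{p-1}$, then $x'\ge\theta x$ for a constant $\theta>1$. Integration along the characteristic gives
\begin{equation}\label{char}
|r(t,x)|\le|r(T_p,x')|+C\mathcal E(x),\qquad
\mathcal E(x)=\frac1x\int_x^\infty M+\frac{\omega(M(x))}{x^2}.
\end{equation}
Applying this at $t=T_j$ for $j<p$, we find
\[
|r(T_p,x)|\lesssim F(x)\lesssim\max_{j<p}|r(T_j,x)|\lesssim M(\theta x)+\mathcal E(x).
\]
Insert this bound, at the point $x'$, in \eqref{char}. Since $M$ and $\mathcal E$ are nonincreasing, we obtain $M(x)\lesssim M(\theta x)+\mathcal E(x)$.

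For $\varepsilon>0$ and large $x$ we have $x^{-2}\omega(M)\le\varepsilon^4(M+e^{-\varepsilon\sqrt x})$, as one sees by comparing $M$ with $e^{-\varepsilon\sqrt x}$. For small $\varepsilon$ it follows that
\[
M(x)\lesssim M(\theta x)+\frac1x\int_x^\infty M+e^{-\varepsilon\sqrt x}.
\]
Lemma \ref{absorb} completes the proof.
\end{proof}

The functions $\delta m$ and $\delta\beta$ are integrable on $(0,\infty)$. Hence the limit
\[
A(k)=\lim_{x\to\infty}\Theta(k,x)
\]
exists, is holomorphic on $\Sigma$, and is $O(|k|)$. By \eqref{dbound},
\begin{equation}\label{TA}
\|\Theta-A\|_x\lesssim\frac1x\int_x^\infty F .
\end{equation}
Put
\[
\cA(s)=\sup\{|A(k)|:\ k\text{ real},\ k\ge s\},\qquad F^*(x)=\sup_{y\ge x}y^2F(y),
\]
and fix $T_{p-1}<T''<T'<T_p$. The next lemma uses the last date to bound $A$ by $F$. The one after it uses the earlier dates to bound $F$ by $A$ at larger values of $k$.

\begin{lemma}\label{forward}
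We have $\cA(z(x)/2T')\lesssim F^*(x)+e^{-cx^2}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $z((1+\eta)x)\le(T_p/T')z(x)$ for large $x$. Consider the region $T_p\le t\le\frac32T_p$, $y\ge x$, and the operator $\mathcal L=m_1\partial_t+P\partial_y-\partial_y^2$. By \eqref{eqD} and \eqref{source}, $|\mathcal LD|\lesssim F^*(x)$ in this region. Moreover $D=0$ at $t=T_p$, $|D|\le1$ at $y=x$, and $D\to0$ as $y\to\infty$.

The function $g=\exp(x^2-xye^{-L(t-T_p)})$ is at least $1$ at $y=x$. If the constant $L$ is large, then
\[
\mathcal Lg=xe^{-L(t-T_p)}\big(Lm_1y-P-xe^{-L(t-T_p)}\big)g\ge0 .
\]
The maximum principle gives $|D|\le C(t-T_p)F^*(x)+g$. Choose $0<\tau<T_p/2$ with $(1+\eta)e^{-L\tau}>1$, and from now on let $y=(1+\eta)x$. Then
\begin{equation}\label{after}
|D(t,y)|\lesssim F^*(x)+e^{-cx^2},\qquad T_p\le t\le T_p+\tau .
\end{equation}

Let $t_*=T_p+\tau/2$ and $k=z(y)/2t_*$. Let $\pi_i$ be the probability measure on $(0,\infty)$ proportional to $e^{-k^2t}U_i(t,y)\,dt$. For $k'=(1\pm\varepsilon)k$, formula \eqref{lap} gives
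\[
\int e^{(k^2-k'^2)(t-t_*)}\pi_i(dt)=\exp\big(t_*\varepsilon^2k^2+O(x^{2-\alpha})\big).
\]
Fix $\varepsilon$ small. By Markov's inequality, $\pi_i$ has mass $O(e^{-cx^2})$ outside $[T_p,T_p+\tau]$. The quotient of the two Laplace transforms is $e^{-\Theta(k,y)}$, so \eqref{after} yields
\[
|\Theta(k,y)|\lesssim F^*(x)+e^{-cx^2}.
\]
By \eqref{TA}, the same bound holds for $|A(k)|$.

Finally, $k\le z(x)/2T'$, and $k$ increases continuously to infinity with $x$. Since the bound is nonincreasing in $x$, the lemma follows.
\end{proof}

Lemmas \ref{root} and \ref{forward} give
\begin{equation}\label{Aroot}
\cA(s)=O(e^{-c\sqrt s}).
\end{equation}

\begin{lemma}\label{backward}
For every $\varepsilon\in(0,\frac13)$ there is $c>0$ such that
\[
F^*(x)\lesssim\cA(z(x)/2T'')^{1-2\varepsilon}+e^{-cx^2}.
\]
\end{lemma}

\begin{proof}
Let $j<p$. For a small constant $c_0$, the disc of radius $c_0x$ about $z/2T_j$ lies in $\Sigma_x$, and its real diameter lies to the right of $z/2T''$. On this disc $A=O(x)$. By Lemma \ref{two} there is $\eta>0$, depending on $\varepsilon$, such that
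\[
|A(k)|\lesssim x\,\cA(z/2T'')^{1-\varepsilon}\qquad\text{for }|k-z/2T_j|\le2\eta x .
\]

Apply \eqref{local} to the integral in \eqref{DT}, for $t$ in a small fixed disc about $T_j$. Then use \eqref{TA}, Cauchy's estimate in $t$, and \eqref{source}. The result is
\[
F(x)\lesssim x\,\cA(z/2T'')^{1-\varepsilon}+e^{-cx^2}+\frac1x\int_x^\infty F .
\]
By Lemma \ref{absorb}, for some $n\ge2$,
\[
F^*(x)\lesssim\sup_{y\ge x}\,y^{n+1}\Big(\cA(z(y)/2T'')^{1-\varepsilon}+e^{-cy^2}\Big).
\]
By \eqref{Aroot}, $y^{n+1}\cA(z(y)/2T'')^\varepsilon$ is bounded. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\theta=T'/T''>1$. Choose $\varepsilon$ so small that $\lambda=1-3\varepsilon$ satisfies $\lambda\sqrt\theta>1$. By Lemmas \ref{forward} and \ref{backward}, for all large $s$,
\[
\cA(s)\le\max\big\{\cA(\theta s)^\lambda,\ e^{-cs^2}\big\}.
\]
Since $\lambda\theta^2>1$, iteration gives
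\[
\cA(s)\le\max\big\{\cA(\theta^ns)^{\lambda^n},\ e^{-cs^2}\big\}.
\]
By \eqref{Aroot} and $\lambda\sqrt\theta>1$, the first entry tends to zero as $n\to\infty$. Thus $\cA(s)\le e^{-cs^2}$. Lemma \ref{PL}, applied to $A(k)/k$, shows that $A\equiv0$.

Now \eqref{source} and \eqref{TA} give $F(x)\lesssim x^{-1}\int_x^\infty F$. By Lemma \ref{absorb}, $F$ vanishes on a half-line $[x_1,\infty)$. By \eqref{TA}, so does $\Theta$. Hence $U_1$ and $U_2$ have the same Laplace transform there.
\end{proof}

\section{Proofs of the main theorems and examples}\label{s5}

\subsection{Continuation from the tail}

When the volatility alone is unknown, continuation from an interval is the step carried out by Bouchouev and Isakov \cite{BI1}. We give a short proof, by the classical method of Nagumo and Ovsyannikov, which also covers two unknown coefficients.

\begin{lemma}\label{side}
Let $w,w_x,w_{xx}$ and $\Lambda_0,\dots,\Lambda_p$ be continuous on $\Omega\times[x',x'']$ and holomorphic in $t$. Suppose that
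\[
w_{xx}=mw_t+\beta w_x+\sum_j\Lambda_j(t,x)\,w_t(T_j,x),
\]
and that $w(\cdot,x_1)=w_x(\cdot,x_1)=0$ for some $x_1\in[x',x'']$. Then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $I_\rho$ be the closed complex $\rho$-neighbourhood of $I$, and choose $\rho_0$ with $I_{\rho_0}\subset\Omega$. Suppose that
\[
|w|\le C_n|x-x_1|^{2n}(\rho_0-\rho)^{-n}\qquad\text{on }I_\rho,\text{ for all }0\le\rho<\rho_0 .
\]
This holds for $n=0$. Cauchy's estimate on circles of radius $(\rho_0-\rho)/(n+1)$ gives
\[
|w_t|\le e(n+1)C_n|x-x_1|^{2n}(\rho_0-\rho)^{-n-1}\qquad\text{on }I_\rho .
\]
Integrating the equation twice in $x$, we obtain the bound for $n+1$, with $C_{n+1}\le CC_n/(n+1)$. Letting $n\to\infty$ proves the lemma.
\end{proof}

The difference $w=U_1-U_2$ satisfies
\begin{equation}\label{w}
w_{xx}=m_1w_t+\beta_1w_x+\delta m\,\partial_tU_2+\delta\beta\,\partial_xU_2 .
\end{equation}
On any interval where the data at time $T_j$ agree, this gives
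\begin{equation}\label{system}
\big(\delta m\,\partial_tU_2+\delta\beta\,\partial_xU_2\big)(T_j,x)=-m_1w_t(T_j,x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\delta\beta=\mu\,\delta m$. By \eqref{pos} and \eqref{system}, on $(x_*,\infty)$ the function $\delta m(x)$ is $w_t(T_0,x)$ times a continuous function. Thus \eqref{w} has the form required in Lemma \ref{side}. By Theorem \ref{tail}, $w$ vanishes for large $x$. Hence $w=0$ and $\delta m=0$ on $(x_*,\infty)$.
\end{proof}

With two unknown coefficients, the system \eqref{system} can be singular. The next lemma shows that this happens at one point at most. Its proof is Sturm's analysis of multiple zeros; compare \cite{An}.

We use two classical facts. The transition density of a one-dimensional diffusion is a totally positive kernel \cite{KM}. Such a kernel does not increase the number of sign changes of a function, and it preserves the order of the signs when that number is unchanged \cite[Chapter 5]{Ka}.

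\begin{lemma}\label{sturm}
Let $f=-U_x$ be the density of a diffusion of type (C), and let $0<T_0<T_1$. Then $f(T_1,\cdot)/f(T_0,\cdot)$ has at most one critical point.
\end{lemma}

\begin{proof}
Let $x_0$ be a critical point, with critical value $\lambda>0$. Put $\tau=T_1-T_0$ and
\[
u(t,x)=f(t+\tau,x)-\lambda f(t,x).
\]
Then $u(t,\cdot)$ is the limit, as $\varepsilon\to0$, of the images under the transition kernel of
\[
f(\tau,\cdot)-\frac{\lambda}{2\varepsilon}\mathbf 1_{(\xi-\varepsilon,\xi+\varepsilon)} .
\]
These functions have the sign pattern $+,-,+$. Hence $u(t,\cdot)$ never takes the strict signs $-,+,-$ at three increasing points.

The function $u(T_0,\cdot)$ vanishes at $x_0$ to some order $n\ge2$. Suppose the order were infinite, and consider $U(t+\tau,x)-\lambda U(t,x)$ minus its value at $(T_0,x_0)$. By \eqref{fw} and analyticity in $t$, this function would have zero Cauchy data at $x_0$. Lemma \ref{side} would give $u\equiv0$, which is impossible as $t\to0$. So $n$ is finite.

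By Taylor's formula and the Fokker--Planck equation,
\[
\varepsilon^{-n}u\big(T_0-\varepsilon^2,\ x_0+\varepsilon\sigma(x_0)y\big)\longrightarrow a\,\mathit{He}_n(y),\qquad a\ne0 .
\]
Here $\mathit{He}_n$ is the monic Hermite polynomial, which has $n$ simple real zeros. The restriction on signs forces $n=2$ and $a>0$. Thus, just before $T_0$, the function $u$ has the pattern $+,-,+$ arbitrarily near $x_0$.

It follows that $u(T_0,\cdot)$ is nowhere negative, so $\lambda$ is the global minimum of the quotient. A second critical point would therefore have the same value $\lambda$. It would give the same function $u$ a second pattern $+,-,+$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{tail} to the two diffusions and to their reflections. This shows that $w=0$ for all large $|x|$.

Let $f=-\partial_xU_2$. By \eqref{fw}, the determinant of the system \eqref{system} with $j=0,1$ is
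\[
m_2^{-1}\big(f_x(T_0,x)f(T_1,x)-f_x(T_1,x)f(T_0,x)\big).
\]
By Lemma \ref{sturm} it vanishes at one point at most. Away from that point, $\delta m$ and $\delta\beta$ are linear combinations of $w_t(T_0,x)$ and $w_t(T_1,x)$ with continuous coefficients.

Apply Lemma \ref{side} from the right and from the left. This gives $w=\delta m=\delta\beta=0$ away from the exceptional point, and hence everywhere by continuity. Thus $\sigma_1=\sigma_2$ and $b_1=b_2$. Letting $t\to0$ in $U_1=U_2$ gives $\xi_1=\xi_2$.

If $\sigma_1=\sigma_2$ is known, use case (S1) of Theorem \ref{tail}. Then \eqref{system} can be solved for $\delta\beta$ everywhere, by \eqref{pos}, and we conclude in the same way.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose that the implied volatility of a model of type (A) equals the same constant $\sigma_0$ at two maturities and at all strikes above $K_0\ge0$. Then its local volatility equals $\sigma_0$ at all prices above $K_0$. If $K_0=0$, it is the Black--Scholes model.
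\end{example}

\begin{example}
A diffusion of type (C) that has the law $N(0,t)$ at three positive times $t$ is a standard Brownian motion.
\end{example}

\appendix

\section{Facts from analysis}

The first statement is the classical two-constants theorem, in the two forms that we use.

\begin{lemma}\label{two}
Let $g$ be holomorphic with $|g|\le1$, and let $0<s\le1$.
\begin{itemize}
\item[(i)] Suppose that $g$ is defined on $\Omega$ and that $|g|\le s$ on $I$. Then on each compact subset of $\Omega$ we have $|g|\le s^c$, where $c>0$ does not depend on $g$ or $s$.
\item[(ii)] Suppose that $g$ is defined on the unit disc and that $|g|\le s$ on its real diameter. Then $|g|\le s^{1-\varepsilon}$ on a concentric disc whose radius depends only on $\varepsilon>0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{markov}
Let $g$ be holomorphic with $|g|\le1$ on a fixed complex neighbourhood of $I$. If $|g|\le s\le\frac12$ on $I$, then $|g|_n\le C_ns\log^{2n}(1/s)$.
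\end{lemma}

\begin{proof}
The Chebyshev series of $g$ converges geometrically near $I$. Hence there is a polynomial of degree at most $C\log(1/s)$ that differs from $g$ by at most $s$ on a fixed smaller neighbourhood. Apply Markov's inequality to the polynomial and Cauchy's estimate to the difference.
\end{proof}

\begin{lemma}\label{PL}
A bounded holomorphic function on $\Sigma$ that is $O(e^{-ck^2})$ on the real axis vanishes identically.
\end{lemma}

\begin{proof}
The substitution $k=k_0+\zeta^{2/3}$ gives a bounded function $g$ on $\Re\zeta\ge0$ that decays faster than every exponential on the real axis. Let $L>0$. By the Phragm\'en--Lindel\"of principle in the two quadrants, $e^{L\zeta}g$ is bounded. By the same principle in the half-plane, $|e^{L\zeta}g|\le\sup|g|$. Now let $L\to\infty$.
\end{proof}

\begin{lemma}\label{absorb}
Let $g\ge0$ be continuous and rapidly decreasing, and let $\theta>1$. Suppose that for all $x\ge x_0>0$,
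\[
g(x)\le Cg(\theta x)+\frac Cx\int_x^\infty g+\phi(x).
\]
Then for all sufficiently large $n$ and all $x\ge x_0$,
\[
\sup_{y\ge x}y^ng(y)\le2\sup_{y\ge x}y^n\phi(y).
\]
\end{lemma}

\begin{proof}
Let $s$ be the left side, which is finite. The hypothesis gives
\[
s\le C\Big(\theta^{-n}+\frac1{n-1}\Big)s+\sup_{y\ge x}y^n\phi(y).
\]
For large $n$ the coefficient of $s$ on the right is at most $\frac12$.
\end{proof}

\end{document}
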